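\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title[Strongly bihermitian surfaces]
{A short proof of the classification of\\ strongly bihermitian non-K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov and Dloussky proved that a compact complex surface with odd first Betti number is strongly bihermitian exactly when it is a Hopf surface with canonical bundle of real type. We give a simpler proof. The obstruction comes from Stokes' theorem, with no use of Gauduchon metrics or degrees. The metrics are built on all the relevant Hopf surfaces at once, from a potential defined by a single equation.
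\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Riemannian metric on a connected $4$-manifold $M$, and let $J_+,J_-$ be $g$-orthogonal complex structures which define the same orientation. The triple $(g,J_+,J_-)$ is called {\it strongly bihermitian} if $J_+(x)\neq\pm J_-(x)$ for every $x\in M$.\footnote{Both signs are excluded. This is the condition $|p|<1$ of \cite[\S2]{AD}, and class (i) of \cite{ABD}.}

Pairs of orthogonal complex structures were first studied in four-dimensional conformal geometry \cite{salamon,AGG}, and later as a form of generalized K\"ahler geometry \cite{gualtieri}; see \cite{pontecorvo} for a recent survey. Among compact complex surfaces with even first Betti number, the strongly bihermitian ones are the tori and the $K3$ surfaces \cite{AGG}. After partial results in \cite{A}, the odd case was settled by Apostolov and Dloussky \cite{AD}. The purpose of this note is to give a short proof of their theorem.

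Put $W=\C^2\setminus\{0\}$. A {\it Hopf surface} is a compact complex surface with universal cover $W$. For $\ell\ge1$, let $H_\ell$ be the group of the maps $(z_1,z_2)\mapsto(\varepsilon z_1,\varepsilon^{-1}z_2)$ with $\varepsilon^\ell=1$.

\begin{thm}[\cite{AD}]\label{main}
For a compact complex surface $(M,J)$ with $b_1(M)$ odd, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] There is a strongly bihermitian structure $(g,J_+,J_-)$ with $J_+=J$.
\item[\rm(ii)] $(M,J)$ is a Hopf surface whose canonical bundle $\cK$ is of real type, that is, lies in the image of $H^1(M,\R_+^*)\to H^1(M,\cO^*)$.
\item[\rm(iii)] $(M,J)\cong W/\Gamma$, where the deck group $\Gamma$ is generated by a map $\gamma_0$ and a finite group $H$ of one of the following kinds:
\begin{enumerate}
\item[\rm(a)] $\gamma_0(z)=(\alpha z_1,\bar\alpha z_2)$ with $0<|\alpha|<1$, and $H\subset SU(2)$;
\item[\rm(b)] $\gamma_0(z)=(\alpha z_1,a\alpha^{-1}z_2)$ with $0<|\alpha|^2<a<|\alpha|<1$, and $H=H_\ell$;
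\item[\rm(c)] $\gamma_0(z)=(\beta^mz_1+\lambda z_2^m,\beta z_2)$ with $\lambda\neq0$, $m\ge1$, $\beta^{m+1}=a\in(0,1)$, and $H=H_\ell$ with $\ell$ dividing $m+1$.
\end{enumerate}
\end{enumerate}
\end{thm}

Our proof differs from that of \cite{AD} in two main respects.

The first concerns the obstruction. In \cite{AD}, and likewise in \cite{pontecorvo}, one computes the degree of $\cK$ in a Gauduchon metric, using identities for the Lee forms and a non-existence result from \cite{AGG}. Here we only compare the $(2,0)$-forms of $J_+$ and $J_-$. This gives a closed form taming $J$ on the universal cover. One integration against that form rules out both pluricanonical sections and Inoue surfaces.

The second concerns existence. As in \cite{AD}, we obtain $J_-$ from Hitchin's Hamiltonian flow \cite{hitchin}, which develops an idea of Joyce recorded in \cite{AGG}. The flow needs a K\"ahler potential on $W$ with a prescribed factor of automorphy. In \cite{AD}, case (a) is treated by hyperhermitian geometry, case (b) by the potentials of Gauduchon and Ornea \cite{GO}, and case (c) by deforming and averaging those potentials. The later approach of \cite{ABD} also starts from a locally conformally K\"ahler metric, and replaces the flow by a power series. We define the potential directly, by equation \eqref{implicit} below. The construction has no cases, and so (i)$\Leftrightarrow$(ii) is proved without the list (iii).

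We use no lemma from \cite{A,AD,AGG}. We do rely on general results on complex surfaces, as \cite{AD} does: the standard relations among their numerical invariants, Bogomolov's theorem, the equations of the Inoue surfaces, and Kodaira's normal form for a contraction. Each is stated where it is needed. Kato's classification \cite{kato} of the groups $\Gamma$ is not required.

\section{Bihermitian structures -- two preliminary lemmas}

Throughout, $(M,J)$ is a compact complex surface, $\tM$ is its universal cover and $\Gamma$ is the deck group. A {\it character} is a homomorphism $\chi\colon\Gamma\to\R_+^*$. A function or form $\xi$ on $\tM$ has {\it weight} $\chi$ if $\gamma^*\xi=\chi(\gamma)\xi$ for all $\gamma\in\Gamma$. Thus $\cK$ is of real type if and only if $\tM$ carries a nowhere vanishing holomorphic $2$-form of some weight $\chi$. We write $d^c=i(\bar\partial-\partial)$.

When $b_1(M)$ is odd, the invariants of $M$ satisfy
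\begin{equation}\label{invariants}
b^+=2p_g,\qquad c_1^2=2e+3(b^+-b^-),
\end{equation}
where $p_g=\dim H^0(M,\cK)$, $e$ is the Euler characteristic, and $(b^+,b^-)$ is the type of the intersection form \cite[Chs.~I and IV]{bpv}.

We also recall some linear algebra. For an almost complex structure $I$ on $M$, let $P_I$ be the plane bundle of real parts of $(2,0)$-forms. It determines $I$ up to sign. Given a metric and an orientation, $I$ is orthogonal and induces that orientation if and only if $P_I$ lies in the rank $3$ bundle $\Lambda^+$ of selfdual forms. In that case $P_I$ is the orthogonal complement in $\Lambda^+$ of the fundamental form of $I$.

The forms in the next lemma are known from \cite{AGG}, and twisted taming forms are central to \cite{ABD}. The short derivation imitates the familiar one for hyperhermitian metrics; compare \cite{boyer,salamon}.

\begin{lemma}\label{forms}
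Suppose that $b_1(M)$ is odd and that $(g,J_+,J_-)$ is strongly bihermitian, with $J_+=J$. Then there are a character $\chi\neq1$ and two forms of weight $\chi$ on $\tM$: a nowhere vanishing holomorphic $2$-form $\Omega$, and a closed real $2$-form $\omega$ whose $(1,1)$-part is positive definite.
\end{lemma}

\begin{proof}
The fundamental forms $F_\pm$ of $J_\pm$ are linearly independent at every point. Hence the planes $P_{J_\pm}$ together span $\Lambda^+$, and the vector product $\Phi=F_+\times F_-$ in $\Lambda^+$ is a nowhere vanishing section of both. Let $\Omega_\pm=\Phi+i\Psi_\pm$ be the $(2,0)$-form of $J_\pm$ with real part $\Phi$. Then $\Phi,\Psi_+,\Psi_-$ is a frame of $\Lambda^+$.

Since $J_\pm$ is integrable, $d\Omega_\pm=\eta_\pm\wedge\Omega_\pm$ for a form $\eta_\pm$ of type $(0,1)$ with respect to $J_\pm$. As $\bar\eta_\pm\wedge\Omega_\pm=0$, the real forms $\tau_\pm=\eta_\pm+\bar\eta_\pm$ satisfy
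$$d\Omega_\pm=\tau_\pm\wedge\Omega_\pm .$$
Taking real parts gives $\tau_+\wedge\Phi=\tau_-\wedge\Phi$. The form $\Phi$ is non-degenerate, so $\tau_+=\tau_-=:\tau$. Differentiating again gives $d\tau\wedge\Omega_\pm=0$. Therefore $d\tau$ is anti-selfdual, and $\|d\tau\|^2_{L^2}=-\int_Md\tau\wedge d\tau=0$.

Write $\tau=d\varphi$ on $\tM$. Then $e^{-\varphi}$ has some weight $\chi$, and the forms $e^{-\varphi}\Omega_\pm$ are closed. Put $\Omega=e^{-\varphi}\Omega_+$. Since $\Psi_-$ is selfdual and nowhere lies in $P_J$, its $(1,1)$-part is a nowhere vanishing multiple of $F_+$. So we can take $\omega=\pm e^{-\varphi}\Psi_-$, for the appropriate sign.

If $\chi=1$, all these forms descend to $M$. Then $\cK$ is trivial, so $b^+=2$ by \eqref{invariants}. But $e^{-\varphi}\Phi$ and $e^{-\varphi}\Psi_\pm$ are three independent closed selfdual forms, so $b^+\ge3$. Hence $\chi\ne1$.
\end{proof}

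The following lemma replaces the theory of the degree. A similar integration is used in \cite[\S4]{AD-lee} to determine the Lee classes of taming forms on Inoue surfaces.

\begin{lemma}\label{stokes}
In the situation of Lemma~\ref{forms}, there is no continuous function $h\ge0$ on $\tM$ of weight $\chi^{-1}$, other than $0$, such that $\log h$ is plurisubharmonic on $\tM$ and smooth where $h>0$.
\end{lemma}

\begin{proof}
Such a function $h$ is itself plurisubharmonic. The current $d^ch\wedge\omega$ is $\Gamma$-invariant, so it descends to $M$. Its differential $dd^ch\wedge\omega^{1,1}$ is a non-negative measure, which has total mass zero by Stokes' theorem and therefore vanishes. Where $h>0$ we have
$$dd^ch=h\,dd^c\log h+h^{-1}dh\wedge d^ch\ \ge\ h^{-1}dh\wedge d^ch,$$
so $dh=0$ there. By continuity, $h$ is a non-zero constant. This contradicts $\chi\neq1$.
\end{proof}

\section{Surfaces with odd first Betti number -- proof of Theorem~\ref{main}}

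We begin with the implication (i)$\Rightarrow$(ii). Bogomolov's theorem states that a compact complex surface with $b_1=1$, $b_2=0$ and no non-zero pluricanonical sections is a Hopf surface or an Inoue surface (\cite{bogomolov}; see \cite{LYZ,teleman0} for proofs).

An Inoue surface \cite{inoue} is the quotient of $\{(w,z)\in\C^2:\operatorname{Im}w>0\}$ by a group generated by maps
$$(w,z)\mapsto(\rho w+b,\ \xi z+b'w+b''),\qquad \rho>0,\quad b\in\R .$$
Either $\rho|\xi|^2=1$ for all the generators (type $S_M$), or $|\xi|=1$ for all of them (types $S^\pm$). Thus, with $k=1$ or $k=2$ respectively, the volume form $(\operatorname{Im}w)^{-k}|dw\wedge dz|^2$ is invariant. This is the volume form used in \cite{teleman,AD}.

\begin{prop}\label{necessity}
If $b_1(M)$ is odd and $(M,J)$ satisfies {\rm(i)}, then it satisfies {\rm(ii)}.
\end{prop}

\begin{proof}
Take $\chi$ and $\Omega$ from Lemma~\ref{forms}. The form $\Omega$ shows that $\cK$ is of real type; in particular $c_1^2=0$.

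A section of $\cK^{\otimes n}$, $n\ge1$, lifts to $G\,\Omega^{\otimes n}$, where $G$ is holomorphic of weight $\chi^{-n}$. Lemma~\ref{stokes}, applied to $h=|G|^{1/n}$, gives $G=0$. So all plurigenera vanish, and \eqref{invariants} becomes
$$b^+=0,\qquad 0=c_1^2=4-4b_1-b_2 .$$
Hence $b_1=1$ and $b_2=0$, and $M$ is a Hopf surface or an Inoue surface.

In the second case, write $\Omega=G\,dw\wedge dz$, with $G$ holomorphic and nowhere zero. Comparing $\Omega\wedge\bar\Omega$ with the invariant volume form, we see that
$$h=|G|^{-1}(\operatorname{Im}w)^{-k/2}$$
has weight $\chi^{-1}$. Since $\log|G|$ is pluriharmonic and $-\log\operatorname{Im}w$ is subharmonic, $\log h$ is plurisubharmonic. This contradicts Lemma~\ref{stokes}.
\end{proof}

From now on $M=W/\Gamma$ is a Hopf surface. By Hartogs' theorem, $\Gamma$ acts on $\C^2$ and fixes the origin. Kodaira \cite[\S10]{kodaira} proved that, in suitable global coordinates, $\Gamma$ has a subgroup of finite index generated by a contraction
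\begin{equation}\label{contraction}
\kappa(z)=(\mu_1z_1+\nu z_2^n,\ \mu_2z_2),\qquad 0<|\mu_1|\le|\mu_2|<1,\quad \nu(\mu_1-\mu_2^n)=0,
\end{equation}
with $n\geq1$. Its iterates are
\begin{equation}\label{iterates}
\kappa^j(z)=(\mu_1^jz_1+j\nu\mu_1^{j-1}z_2^n,\ \mu_2^jz_2),\qquad j\in\Z .
\end{equation}
Replacing $\kappa$ by a positive power, we may assume that $\langle\kappa\rangle$ is normal. Then $\kappa$ is central, because a conjugate of a contraction cannot be $\kappa^{-1}$.

Suppose that $\Omega=G\,dz_1\wedge dz_2$ is holomorphic, nowhere zero and of weight $\chi$. Both $G$ and $1/G$ extend to $\C^2$, so $G(0)\ne0$. Evaluating $\gamma^*\Omega=\chi(\gamma)\Omega$ at the origin gives
\begin{equation}\label{det}
\chi(\gamma)=\det d_0\gamma,\qquad\text{and in particular}\quad \chi(\kappa)=\mu_1\mu_2<1 .
\end{equation}

The next lemma is a special case of the analysis in \cite{kodaira,kato}, and we prove it directly. It plays no part in the construction that follows it.

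\begin{lemma}\label{list}
Conditions {\rm(ii)} and {\rm(iii)} are equivalent.
\end{lemma}

\begin{proof}
The maps in (iii) have constant positive Jacobians, so $dz_1\wedge dz_2$ has a weight and (ii) holds.

Conversely, assume (ii), and let $\chi$ be as in \eqref{det}. Since $\langle\kappa\rangle$ has finite index, $H=\ker\chi$ is finite and $\chi(\Gamma)=a^{\Z}$ for some $a\in(0,1)$. Choose $\gamma_0$ with $\chi(\gamma_0)=a$. Then $\gamma_0$ and $H$ generate $\Gamma$. Some positive power of $\gamma_0$ is a positive power of $\kappa$, so the eigenvalues of $d_0\gamma_0$ have modulus less than $1$.

On jets of functions at $0$, of any order, the semisimple part of $\kappa^*$ is induced by $\operatorname{diag}(\mu_1,\mu_2)$. Hence $\Gamma$ commutes with this diagonal map. So the $r$-th component of any $\gamma\in\Gamma$ contains only monomials $z_1^iz_2^j$ with $\mu_1^i\mu_2^j=\mu_r$. If $\mu_1=\mu_2$, then $\Gamma$ is linear, and $\kappa$ is a homothety or a Jordan block. If $\mu_1\neq\mu_2$, the first component involves only $z_1$ and at most one power of $z_2$, and the second only $z_2$. This leaves two cases.

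\smallskip
{\it Case 1: $\Gamma$ is linear and $\kappa$ is a homothety.} The homomorphism $\gamma\mapsto\chi(\gamma)^{-1/2}\gamma\in SL(2,\C)$ sends $\kappa$ to $\pm1$, so its image is finite. Conjugate this image into $SU(2)$, and then diagonalize the image of $\gamma_0$ inside $SU(2)$. This gives (a).

\smallskip
{\it Case 2: for a fixed $m\ge1$, every element of $\Gamma$ has the form}
$$z\mapsto(pz_1+qz_2^m,\ rz_2).$$
The homomorphism $\gamma\mapsto(p,r)$ is injective, because its kernel is torsion-free and lies in $H$. So $\Gamma$ is abelian. Moreover $pr=1$ on $H$, so $H$ is cyclic, of order $\ell$ say.

If some element has $p\ne r^m$, it becomes diagonal when $z_1$ is replaced by $z_1+q(p-r^m)^{-1}z_2^m$. The other elements commute with it, so they become diagonal too. If instead $p=r^m$ on all of $\Gamma$, then $q/p$ is an additive homomorphism, so $q=0$ on $H$. Then $H=H_\ell$ and $\ell$ divides $m+1$, and we obtain (c) unless $\gamma_0$ is also diagonal.

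It remains to consider a diagonal group $\Gamma$. Here $H=H_\ell$ and $\gamma_0=\operatorname{diag}(\alpha,a\alpha^{-1})$. Exchanging the coordinates if necessary, we have $|\alpha|\le a/|\alpha|<1$. Equality gives (a), and strict inequality gives (b).
\end{proof}

We now construct the potential. The idea is to take the maximum of all the weighted translates of one function of logarithmic growth. We smooth the maximum by the implicit formula that defines the Luxemburg norm of a sequence; this is a variant of the regularized maximum \cite[I.5.E]{demailly}. The existence of such potentials is not new: see \cite{GO}, and \cite{AD-lcs} for arbitrary Lee classes. Another construction without cases, based on Brunella's gluing \cite{brunella}, is presented in \cite{IO}.

\begin{lemma}\label{potential}
For every character $\chi$ with $\chi(\kappa)<1$, there is a smooth function $f>0$ on $W$, of weight $\chi$, with $dd^cf>0$.
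\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, consider the strictly plurisubharmonic function
$$u_\gamma(z)=\frac1{\chi(\gamma)}\,\log\frac{1+|\gamma z|^2}{2}.$$
Write $\gamma=\kappa^j\gamma'$, with $\gamma'$ in a fixed finite set, and let $z$ range over a compact set $C\subset W$. We use \eqref{iterates}. For large positive $j$ we have $|\gamma z|<1$, so $u_\gamma<0$ on $C$. As $j\to-\infty$, the norm $|\gamma z|$ tends to infinity at most exponentially fast, so $0<u_\gamma=O(|j|\,\chi(\kappa)^{|j|})$ on $C$. Thus some $u_\gamma$ is positive at each point, and for each $\delta>0$ all but finitely many $u_\gamma$ are less than $\delta$ on $C$.

Fix a smooth convex function $\psi\colon\R\to[0,\infty)$ which vanishes exactly on $(-\infty,1]$. The sum $\sum_\gamma\psi(u_\gamma(z)/t)$ is locally finite on $W\times(0,\infty)$. For fixed $z$, it decreases from $+\infty$ to $0$ as $t$ increases, and its $t$-derivative is negative wherever the sum is positive. By the implicit function theorem, the equation
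\begin{equation}\label{implicit}
\sum_{\gamma\in\Gamma}\psi\Big(\frac{u_\gamma}{f}\Big)=1
\end{equation}
defines a unique smooth function $f>0$. Since $u_\gamma\circ\gamma'=\chi(\gamma')\,u_{\gamma\gamma'}$ for all $\gamma,\gamma'\in\Gamma$, uniqueness shows that $f$ has weight $\chi$.

Put $v_\gamma=u_\gamma/f$, $\psi'_\gamma=\psi'(v_\gamma)$ and $\psi''_\gamma=\psi''(v_\gamma)$. Differentiating \eqref{implicit} gives
$$\sum\psi'_\gamma\,dv_\gamma=0,\qquad \sum\psi'_\gamma\,dd^cv_\gamma=-\sum\psi''_\gamma\,dv_\gamma\wedge d^cv_\gamma .$$
Now expand $dd^cu_\gamma=dd^c(fv_\gamma)$, multiply by $\psi'_\gamma$ and sum. The mixed terms vanish by the first identity, and the second one yields
$$\Big(\sum\psi'_\gamma v_\gamma\Big)\,dd^cf=\sum\psi'_\gamma\,dd^cu_\gamma+f\sum\psi''_\gamma\,dv_\gamma\wedge d^cv_\gamma .$$
All $\psi'_\gamma$ and $\psi''_\gamma$ are non-negative. Moreover $\psi'_\gamma>0$ exactly when $v_\gamma>1$, and at each point this holds for some $\gamma$, by \eqref{implicit}. So the coefficient on the left is positive and the right-hand side is positive definite.
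\end{proof}

The last step is the flow argument of \cite{hitchin,AD}, which we give in full.

\begin{prop}\label{existence}
If $(M,J)$ satisfies {\rm(ii)}, then it satisfies {\rm(i)}.
\end{prop}

\begin{proof}
Let $\Omega=\Phi+i\Psi$ be a nowhere vanishing holomorphic $2$-form on $W$ of weight $\chi$. By \eqref{det}, Lemma~\ref{potential} provides a potential $f$ of the same weight. The vector field $X$ defined by $i_X\Phi=df$ is then $\Gamma$-invariant. Since $M$ is compact, $X$ has a complete flow $\phi_t$, which commutes with $\Gamma$ and preserves $\Phi$. Hence $J_t=\phi_t^*J$ is a complex structure on $M$, and
$$\phi_t^*\Omega=\Phi+i\Psi_t,\qquad \Psi_t=\phi_t^*\Psi,$$
is a nowhere vanishing $(2,0)$-form for $J_t$, of weight $\chi$.

The $(1,0)$-form $i_X\Omega$ has real part $df$, so its imaginary part is $i_X\Psi=d^cf$. Therefore $\frac{d}{dt}\Psi_t\big|_{t=0}=dd^cf$. Taking types with respect to $J$, we get
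$$F_t:=f^{-1}\Psi_t^{1,1}=t\,f^{-1}dd^cf+O(t^2).$$
These forms are $\Gamma$-invariant, so by compactness $F_t$ is positive definite on $M$ for small $t>0$. Fix such a $t$, and let $g$ be the $J$-hermitian metric with fundamental form $F_t$.

The bundle $\Lambda^+=\R F_t\oplus P_J$ of $g$ contains $\Phi/f$ and $\Psi_t/f$, and these two forms span $P_{J_t}$. So $J_t$ is $g$-orthogonal and induces the same orientation as $J$. Finally $P_{J_t}\neq P_J$ at every point, because $F_t$ does not vanish. Thus $(g,J,J_t)$ is strongly bihermitian.
\end{proof}

Propositions~\ref{necessity} and~\ref{existence}, together with Lemma~\ref{list}, prove Theorem~\ref{main}.

\end{document}
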